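\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathbf H}
\newcommand{\RR}{\mathbf R}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\qed}{\hfill\rule{7pt}{7pt}\medskip}

\title{\bf Simple Type and the Boundary of\\ the Unperturbed Moduli Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what the boundary of the anti-self-dual moduli space contributes to the simple type relation when the two point classes sit at nearby points. Groisser and Sadun found the fraction $6/64$ on a space of approximate solutions. We obtain it on the moduli space itself, in a neighborhood of the boundary that does not shrink as the points approach each other. A small bubble makes the curvature reducible at exactly four nearby points, and $6=\binom42$.

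For de Rham representatives they found the fraction $1/8$, subject to unverified hypotheses. We prove this unconditionally, with an asymptotic formula that is uniform in the two points. We also find the corresponding constant for every compact simple structure group. It is the degree of the adjoint variety divided by $4^{h-1}$, where $h$ is the dual Coxeter number.
\end{abstract}

\section{Introduction}

This paper concerns the geometry of anti-self-dual (ASD) moduli spaces near their Uhlenbeck boundary. Kronheimer and Mrowka \cite{KM} found that the Donaldson invariants of a large class of 4-manifolds obey a recursion, called simple type, which ties the moduli space of charge $k+1$ to that of charge $k$. The evident link between these spaces is the bubbling of one instanton, and one would like to know how much of the recursion it explains.

Groisser and Sadun \cite{GS} gave two answers (see also \cite{S2}): a fraction $6/64$ in intersection theory, and a fraction $1/8$ in de Rham theory. Each came with a qualification. The first was obtained on a space of approximate solutions, and the passage to true solutions was left open for lack of pointwise estimates. The second was deduced from five hypotheses on the gluing construction, two of which were not verified. Here we remove both qualifications, sharpen both results, and extend the second to all simple groups.

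We need some notation. Let $N$ be a closed, connected, oriented Riemannian 4-manifold. Except in Theorem \ref{C} and \S6 the structure group is $SU(2)$ or $SO(3)$. Write $\M_k$ for the moduli space of ASD connections with central stabilizer on the bundle $P_k$ of charge $k$, and $n$ for its expected dimension. A point $[B]\in\M_k$ is {\it regular} if $H^2_B=0$. The Uhlenbeck compactification in charge $k+1$ is $\overline\M_{k+1}$. Let $\omega$ be a product of homology classes with $\deg\mu(\omega)=n$, and $V_\omega$ a geometric representative of $\mu(\omega)$, so that the Donaldson invariant is $D(\omega)=\#(\M_k\cap V_\omega)$. Simple type is the relation
\begin{equation}\label{st}
D({\rm pt}^2\,\omega)=4D(\omega).
\end{equation}

In orthonormal frames the value of an ASD curvature at a point is a $3\times3$ matrix. It is {\it reducible} if this matrix has rank at most one. Sadun \cite{S1} showed that the set $\nu_p$ of connections for which $F^-(p)$ is reducible represents $-4\mu({\rm pt})$. So (\ref{st}) asks that
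\[
\mathcal I_{p,q}=\M_{k+1}\cap V_\omega\cap\nu_p\cap\nu_q
\]
have algebraic count $64D(\omega)$. Our first theorem describes the part of this set near the boundary.

\begin{theorem}\label{A}
Let $o\in N$, and let $V_\omega$ depend only on the connection outside a neighborhood of $o$.

(a) Let the topology and metric of $N$ be arbitrary. Suppose that $V_\omega$ meets $\M_k$ transversely at a regular point $[B_0]$, and that $F_{B_0}(o)$ has distinct singular values. Fix a sufficiently small neighborhood $\W$ of $([B_0],o)$ in $\overline\M_{k+1}$. Then, for all $p\ne q$ close enough to $o$, the set $\mathcal I_{p,q}\cap\W$ has exactly six points. Each is a transverse intersection with the same sign as $[B_0]$, and has a bubble of scale comparable to $\dist(p,q)^2$.

(b) Let $N$ be simply connected with $b_+>1$. Suppose that $w_2(P_k)\neq0$, or that the group is $SU(2)$ and $\omega$ has more than $2k+2$ two-dimensional factors. For a generic metric and generic $V_\omega$ there is a compact set $\mathcal K\subset\M_{k+1}$ such that, for all $p\neq q$ close enough to $o$, the set $\mathcal I_{p,q}\setminus\mathcal K$ consists of six such points for each point of $\M_k\cap V_\omega$. These contribute $6D(\omega)$, and (\ref{st}) holds if and only if $\mathcal K$ contributes $58D(\omega)$.
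\end{theorem}

The condition on singular values is the one used in \cite{GS}. Theorem 1.1 of that paper counts, with signs, approximate solutions of scale less than a constant times $\dist(p,q)^\alpha$, where $0<\alpha<2$, and its proof takes the metric to be flat near $o$. In Theorem \ref{A} the solutions are exact, the count is exact, and $\W$ and $\mathcal K$ do not depend on $p$ and $q$. This last point is what confines the remaining $58D(\omega)$ to the interior.

Now let $\mu_d(p)$ be the Chern--Weil 4-form representing $\mu({\rm pt})$ that comes from the $L^2$ connection on the base-point bundle at $p$ (see \S5). For a regular $[B_0]$, let $Z_{\la_0}$ be the eight-dimensional family of ASD connections obtained in \S3 by gluing onto $B_0$ one instanton of scale less than $\la_0$, with any center and gluing angle. If bubbling accounted for (\ref{st}), the integral of $\mu_d(p)\wedge\mu_d(q)$ over $Z_{\la_0}$ would be close to $4$. Put
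\[
\Phi(t)=\frac{36}{\pi^4}\iint_{|z-z'|>t}\frac{d^4z\,d^4z'}{(1+|z|^2)^4(1+|z'|^2)^4}\qquad(z,z'\in\RR^4).
\]
This function decreases from $\Phi(0)=1$ to $0$.

\begin{theorem}\label{B}
Let $N$ be arbitrary, $[B_0]$ regular, and $0<\delta<1$. There is a constant $C$ such that, for all small $\la_0$ and all $p\ne q$ in $N$, the form $\mu_d(p)\wedge\mu_d(q)$ is absolutely integrable over $Z_{\la_0}$ and
\begin{equation}\label{Ba}
\left|\int_{Z_{\la_0}}\mu_d(p)\wedge\mu_d(q)-\frac12\,\Phi\!\left(\frac{\dist(p,q)}{\la_0}\right)\right|\le C\la_0^{1-\delta}.
\end{equation}
Moreover $\int_{Z_{\la_0}}|\mu_d(p)\wedge\mu_d(p)|\le C\la_0^{1-\delta}$.
\end{theorem}

Letting $q\to p$ and then $\la_0\to0$ gives the value $1/2$ that is obtained conditionally in \cite[Theorem 1.2]{GS}. We do not verify the hypotheses of \cite{GS} for the particular fibers built in \cite{DK}. However, the value $1/2$ also holds on the ends of $\M_{k+1}\cap V_\omega$, whose definition involves no gluing map (see the end of \S5).

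Finally, let $G$ be any compact, simple, simply connected group, with dual Coxeter number $h$. The glued family $Z_{\la_0}$ now has dimension $4h$. Let $X_G\subset\mathbf P(\mathfrak g_{\mathbf C})$ be the adjoint variety, that is, the orbit of a highest root line.

\begin{theorem}\label{C}
Let $B_0$ be an ASD $G$-connection on $N$ with $H^0_{B_0}=H^2_{B_0}=0$, and let $0<\delta<1$. There is a constant $C$ such that, if $\la_0$ is small and $p_1,\dots,p_h$ are distinct points with mutual distances at most $L\le\la_0$, then
\[
\left|\int_{Z_{\la_0}}\mu_d(p_1)\wedge\dots\wedge\mu_d(p_h)-\frac{\deg X_G}{4^{h-1}}\right|\le C\left(\la_0^{1-\delta}+\frac L{\la_0}\right).
\]
For $G=SU(h)$ the limiting value is $4^{1-h}\binom{2h-2}{h-1}$.
\end{theorem}

For $SU(3)$ this is $3/8$, to be compared with the factor $27$ in the rank three simple type relation \cite{DX,DIS}. Theorem \ref{C} is a statement about the glued family. We prove that the glued connections fill out a neighborhood of the boundary stratum only for $SU(2)$ and $SO(3)$.

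Much has been learned about curvature near a bubble. Sharp bounds are in \cite{R,GP}, and expansions on the neck as a background term plus a bubble term are due to Yin \cite{Y}, Waldron and Yin \cite{WY}, and Gauvrit \cite{Ga}. Those results treat individual connections or sequences. We also need derivatives in the gluing parameters, for which integral estimates were given by Feehan \cite{F}. We get pointwise ones by running Taubes' construction \cite{T} in weighted H\"older spaces of the kind used in \cite{Br}. From \cite{GS} we take the overlapping splice, the counting part of Lemma \ref{lin}, and the plan of comparing $\mu_d(p)$ with a local form. The flat-space $SU(2)$ integral is evaluated in \cite{GS}, and is studied in the physics literature \cite{An,BFTT}.

The paper has two parts. Sections 2--4 prove Theorem \ref{A}. In \S2 we treat the model instanton. In \S3 we state the gluing estimates and show that a concentrated connection has reducible curvature at four points near its center. Lying in $\nu_p\cap\nu_q$ means that $p$ and $q$ are two of the four, and the inverse function theorem does the rest. In \S4 we exclude the other parts of the boundary. Sections 5 and 6 prove Theorems \ref{B} and \ref{C}. The analysis behind both parts is deferred to \S7.

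\section{The Model Calculation}

Identify $\RR^4$ with the quaternions $\HH$, and $\mathfrak{su}(2)$ with ${\rm Im}\,\HH$. With $\phi=z/|z|$, the standard instanton in singular gauge and its curvature are
\[
J=-\frac{d\phi\,\phi^{-1}}{1+|z|^2},\qquad F_J=\frac{\phi\,d\bar z\wedge dz\,\phi^{-1}}{(1+|z|^2)^2}.
\]
The gauge transformation $\phi$ turns $J$ into the smooth form ${\rm Im}(\bar z\,dz)/(1+|z|^2)$. The Chern form
\[
\varpi=\frac1{8\pi^2}\tr(F_J\wedge F_J)=\frac{6\,d^4z}{\pi^2(1+|z|^2)^4}
\]
has integral $1$.

Let $\cO=\HH^*/\pm1$. A point $a\in\cO$ records a scale $\la=|a|$ and a gluing angle. Let $\mathbb I$ be the connection on $\cO\times\HH$ obtained by pulling $J$ back under $z=a^{-1}x$, and let $I_a$ be its restriction to $\{a\}\times\HH$. Put
\[
r=|x|,\qquad w=(\la^2+r^2)^{1/2}.
\]
Normalize matrices so that $d\bar x\wedge dx$ is the identity, and let $\rho(z)\in SO(3)$ be conjugation by $z$. Then $F_{I_a}$ has matrix $\la^2w^{-4}\rho(a^{-1}x)$.

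Throughout, $\lesssim$ is inequality up to a constant independent of the parameters. We write $u=O(\varphi)$ if $|\nabla^ju|\lesssim\varphi w^{-j}$ for each $j\geq0$. We write $u=O_1(\varphi)$ if, in addition, $\nabla_vu=O(\varphi/\la)$ for unit vectors $v$ in parameter space.

For $v=(\dot a,\dot x)$ with $\dot x$ constant and $|v|\le1$, define on $\{a\}\times\HH$
\[
\alpha^0_v=\iota_vF_{\mathbb I},\qquad \F^0(v,v')=F_{\mathbb I}(v,v').
\]
We shall use three properties.
\begin{itemize}
\item[(M1)] $F_{I_a}=O_1(\la^2w^{-4})$. For $r\ge\la$, $I_a=O_1(\la^2w^{-3})$ and $\mathbb I(v)=O(\la w^{-2})$.
\item[(M2)] $\alpha^0_v=O(\la w^{-3})$ and $\F^0(v,v')=O(w^{-2})$.
\item[(M3)] $d_{I_a}^*\alpha_v^0=0$.
\end{itemize}
To check them, note that $dz(v)=a^{-1}X$, where $X=\dot x-\dot aa^{-1}x=O(w/\la)$. Hence $\mathbb I(v)=I_a(X)$, $\alpha^0_v=\iota_XF_{I_a}$ and $\F^0(v,v')=F_{I_a}(X,X')$, and (M1), (M2) follow from the formulas above. By the Yang--Mills equation, $d^*_{I_a}\iota_XF_{I_a}$ is the inner product of $F_{I_a}$ with $\pm dX^\flat$. This 2-form is self-dual, so (M3) holds.

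Write $\{\alpha,\alpha'\}=\sum_i[\alpha_i,\alpha'_i]$. For commuting $v,v'$ the Bianchi identity gives $d_{I_a}\F^0(v,v')=\nabla_{v'}\alpha^0_v-\nabla_v\alpha^0_{v'}$. Applying $d^*_{I_a}$ and using (M3), we get
\begin{equation}\label{bianchi}
d_{I_a}^*d_{I_a}\F^0(v,v')=-2\{\alpha^0_v,\alpha^0_{v'}\}.
\end{equation}

The $3\times3$ matrices of rank one form a codimension-four submanifold $\cR\cong\RR_+\times(S^2\times S^2)/\pm1$. It is orientable, and a co-orientation of $\cR$ co-orients every $\nu_p$. The connected group $SO(3)\times SO(3)$ preserves this co-orientation. Define
\[
S(\eta)=|\eta|^{-4}\rho(\eta),\qquad\eta\in\HH^*.
\]
This is a double covering of $\RR_+\cdot SO(3)$.

\begin{lemma}\label{lin}
Let $Q$ be a matrix with singular values $\sigma_1>\sigma_2>\sigma_3$. Then $Q+S(\eta)$ is reducible for exactly four values $\eta_{\pm1},\eta_{\pm2}$, where $\eta_{-i}=-\eta_i$. At each of them $Q+S$ meets $\cR$ transversely, and the four signs agree.
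\end{lemma}

\pf The count is \cite[Lemma 2.2]{GS}; here is a short argument. We may take $Q={\rm diag}(\sigma_1,\sigma_2,\pm\sigma_3)$. Suppose $Q+sM$ vanishes on a plane, with $s>0$ and $M\in SO(3)$. Then so does the quadratic form $|Q\xi|^2-s^2|\xi|^2$, which is therefore a product of two linear forms. Its eigenvalues are distinct, so the middle one is zero. Thus $s=\sigma_2$, and the plane is one of the two given by $(\sigma_1^2-\sigma_2^2)\xi_1^2=(\sigma_2^2-\sigma_3^2)\xi_3^2$. Conversely, on either plane $-Q/\sigma_2$ is an isometry, with a unique extension $M\in SO(3)$. Since $Q+sM$ is never zero, we get two distinct matrices, both of rank one.

Let $Q+sM$ have kernel $v^\perp$ and image $\RR Mu$. Tangent vectors to $\RR_+\cdot SO(3)$ have the form $MT$, with $T\xi=t\xi+\theta\times\xi$. Such a vector is tangent to $\cR$ exactly when $T(v^\perp)\subset\RR u$. Suppose this holds with $T\ne0$. Then $T$ has a kernel in $v^\perp$, so $t=0$ and $\theta\perp v$, and $T(v^\perp)=\RR v$. Hence $u$ is parallel to $v$, and $M^{-1}Q+s$ is a multiple of $vv^T$. But then $s$ is a repeated singular value of $Q$. This proves transversality.

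Conjugation by ${\rm diag}(1,-1,-1)$ fixes $Q$, exchanges the two planes, and preserves all orientations. So the two matrices have the same sign. Finally, $\eta\mapsto-\eta$ preserves orientation. \qed

\section{The Unperturbed Moduli Space}

Fix $\delta\in(0,1)$. Let $B_\tau$, for $\tau$ in a small closed ball of $\RR^n$, be a smooth family of regular ASD connections giving a chart of $\M_k$ at $[B_0]$. For $y$ in a small closed ball about $o$, choose smoothly an oriented isometry $e_y:\HH\to T_yN$ and a point of $P_k$ over $y$. These determine normal coordinates $x=x_y$ and a radial gauge for $B_\tau$, both centered at $y$. From now on $r$ is the distance to $y$.

Fix $r_0$ less than a quarter of the injectivity radius, and a cutoff $\beta_0$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set $\beta=\beta_0(r/\la)$, $\chi=1-\beta_0(r/r_0)$, and
\begin{equation}\label{splice}
A'=\beta B_\tau+\chi I_a .
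\end{equation}
This equals $I_a$ for $r\le\la$ and $B_\tau$ for $r\ge2r_0$, so it is a smooth connection on $P_{k+1}$.

Give the parameters $(\tau,a,y)$ the product metric. On the product of parameter space with $N$, let $\mathbb B$ be the connection on $P_k$ that equals $B_\tau$ along $N$ and is trivial in the parameter directions. Write it in the radial gauges, pull $\mathbb I$ back by $(a,x_y)$, and put $\mathbb A'=\beta\mathbb B+\chi\mathbb I$. Derivatives in the symbols $O$ and $O_1$ are taken with $\mathbb A'$. For $r\geq\la$ we may equally use ordinary derivatives in the radial gauge, by (M1). For $v=(\dot\tau,\dot a,\dot y)$, the model quantities $\alpha^0_v$ and $\F^0$ are evaluated on $(\dot a,-e_y^{-1}\dot y)$.

\begin{prop}\label{glue}
For small $\la$ there is an ASD connection $A=A'+\xi$, depending smoothly on $(\tau,a,y)$, with the following properties.

(a) $\xi=O_1(\la^2w^{-1-\delta})$ and $F_A=\beta F_{B_\tau}+\chi F_{I_a}+O_1(\la^2w^{-2-\delta})$.

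(b) $H^0_A=H^2_A=0$. For $s=\delta$ and $s=1+\delta$, the Green operator $G_A=(d_A^*d_A)^{-1}$ takes $O(w^{-s-2})$ to $O(w^{-s})$.

(c) For $|v|\le1$, the derivative of $[A]$ along $v$ is represented by $\alpha_v\in\ker d_A^*$ with $\alpha_v=\chi\alpha^0_v+O(w^{-1-\delta})$.

(d) Put $\Gamma(\tau,\pm a,y)=[A]$ and $\Gamma(\tau,0,y)=([B_\tau],y)$. Then $\Gamma$ maps a neighborhood of $(0,0,o)$ homeomorphically onto a neighborhood of $([B_0],o)$ in $\overline\M_{k+1}$, and diffeomorphically where $a\ne0$.
\end{prop}

The proof is in \S7. We orient $\M_{k+1}$ relative to $\M_k$ in the standard way, by grafting an instanton \cite[\S3]{D2}. As in \cite{GS}, this means that $\Gamma$ preserves orientation when $(a,y)$ has the orientation of $\HH\times N$.

The curvatures of bubble and background are comparable at distance $\la^{1/2}$ from $y$. We therefore replace $a$ by the quaternion $c$ with
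\[
a=|c|\,c,\qquad\la=|c|^2 .
\]
Assume that $F_{B_0}(o)$ has distinct singular values. Let $Q(\tau,y)$ be the matrix of $F_{B_\tau}(y)$, and let $\eta_i(\tau,y)$ be the four solutions of Lemma \ref{lin}. They are smooth near $(0,o)$, by transversality.

\begin{prop}\label{four}
There are neighborhoods $U$ of $o$ and $\D$ of $(\tau,c,y)=(0,0,o)$, and $C^1$ maps $\psi_i:\D\to U$ for $i=\pm1,\pm2$, with
\begin{equation}\label{psi}
|x_y(\psi_i)-c\,\eta_i(\tau,y)|\lesssim|c|^2,\qquad\psi_i(\tau,-c,y)=\psi_{-i}(\tau,c,y),
\end{equation}
such that the following holds for $c\ne0$. The $\psi_i$ are distinct, and they are exactly the points of $U$ at which $F_A$ is reducible. At these points $F_A$ meets $\cR$ transversely, always with the same sign.
\end{prop}

\pf Let $M_A$ and $M_B$ be the matrices of $F_A$ and $F_{B_\tau}$ in the radial gauge and a radially parallel frame of $\Lambda^2_-$. This frame is Euclidean up to $O_1(w^2)$. Substituting $x=c\eta$ in Proposition \ref{glue}(a) gives
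\[
M_A=\beta M_B+\kappa\rho(\eta)+E,\qquad\kappa=\frac{\la^2}{w^4}=\frac1{(\la+|\eta|^2)^2},\qquad|E|\lesssim w^{2-\delta}\kappa .
\]
Take $U$ and $\D$ so small that, on $U$, the operator norm of $E$ is at most $\kappa/2$ and $\sigma_2(M_B)$ is bounded away from zero. Recall that $\sigma_2$ is 1-Lipschitz in the operator norm. At a point where $\sigma_2(M_A)=0$ we get $\kappa\le\|M_B\|+\kappa/2$. So $|\eta|$ is bounded below, and $\beta=1$ there if $\la$ is small. Then also $\sigma_2(M_B)\le3\kappa/2$, so $|\eta|$ is bounded above.

We may thus confine $\eta$ to a fixed compact annulus having the $\eta_i$ in its interior. On it write $M_A=Q(\tau,y)+S(\eta)+\mathcal E(\tau,c,y,\eta)$. We claim that
\begin{equation}\label{err}
|\mathcal E|+|\partial_\eta\mathcal E|\lesssim|c|,\qquad|\partial_{(\tau,c,y)}\mathcal E|\lesssim|c|^{-\delta}.
\end{equation}
The terms $M_B-Q$ and $\kappa\rho-S$ are smooth in all variables and vanish at $c=0$. The remaining term is $E=O_1(\la^2w^{-2-\delta})$, and $w$ is comparable to $|c|$. So $E$, its derivative along $N$, and its parameter derivative at a fixed point of $N$ are bounded by multiples of $|c|^{2-\delta}$, $|c|^{1-\delta}$ and $|c|^{-\delta}$. The chain rule gives (\ref{err}).

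By Lemma \ref{lin} and the implicit function theorem, for small $c\neq0$ there are exactly four solutions $\tilde\eta_i(\tau,c,y)$. They are transverse and of one sign, and
\[
|\tilde\eta_i-\eta_i|\lesssim|c|,\qquad|d\tilde\eta_i|\lesssim|c|^{-\delta}.
\]
Since $\delta<1$, the differential $d(c\tilde\eta_i)=dc\,\tilde\eta_i+c\,d\tilde\eta_i$ extends continuously over $c=0$. Hence $\psi_i=\exp_y(e_y(c\tilde\eta_i))$ is $C^1$ on $\D$. The symmetry in (\ref{psi}) holds because $c$ and $-c$ give the same connection. \qed

\noindent{\bf Proof of Theorem \ref{A}(a)}: Near $[B_0]$, the variety $V_\omega$ is the zero set of a smooth gauge-invariant $\RR^n$-valued function $f$ of the connection away from $o$. In that region $A=B_\tau+O_1(\la^2)$, so
\begin{equation}\label{f}
|f(A)-f(B_\tau)|\lesssim\la^2,\qquad|d(f(A)-f(B_\tau))|\lesssim\la .
\end{equation}
For each of the twelve ordered pairs $i\ne j$, the map
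\[
H_{ij}=(f(A),\psi_i,\psi_j):\D\to\RR^n\times N\times N
\]
is therefore $C^1$, even along $c=0$. Its derivative at $(0,0,o)$ is
\[
(\dot\tau,\dot c,\dot y)\mapsto\big(df(\dot\tau),\ \dot y+\dot c\,\eta_i,\ \dot y+\dot c\,\eta_j\big),
\]
with determinant $|\eta_i-\eta_j|^4\det df$. Shrink $\D$, symmetrically in $c$, so that every $H_{ij}$ is a diffeomorphism onto a neighborhood of $(0,o,o)$. By Proposition \ref{glue}(d) we may assume $\W\subset\Gamma(\D)$.

By Proposition \ref{four}, a connection in $\W$ belongs to $\mathcal I_{p,q}$ exactly when $H_{ij}=(0,p,q)$ for some pair $(i,j)$. This pair is unique, and $i\ne j$ because $p\ne q$. For $p,q$ near $o$ each of the twelve equations has one solution, which lies over $\W$. It has $c\ne0$, since $\psi_i=\psi_j=y$ when $c=0$. The involution $c\mapsto-c$ identifies the solutions in pairs, leaving six points. By (\ref{psi}), $\la/\dist(p,q)^2$ tends to $|\eta_i-\eta_j|^{-2}$ as $p,q\to o$.

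It remains to compare signs. Let $\mathfrak n$ be a local oriented defining map for $\cR$, and differentiate the identity $\mathfrak n(M_A(\psi_i))=0$. Where $\psi_i=p$, the defining map $\mathfrak n(M_A(p))$ of $\nu_p$ has differential $-T_i\circ d\psi_i$. Here $T_i$, the derivative of $\mathfrak n(M_A)$ along $N$, is invertible, and the sign of its determinant does not depend on $i$. The same holds for $\nu_q$, and the two signs cancel. So the intersection is transverse, with the sign of $\det dH_{ij}$, which is that of $\det df$. \qed

\section{The Contribution to the Donaldson Invariants}

Represent the factors of $\omega$ by submanifolds $\Sigma_i$ in general position. Choose closed tubular neighborhoods $\tilde\Sigma_i$ that miss $o$, such that the codimensions of those containing any one point add up to at most four. Then $V_\omega=\bigcap V_i$, where $V_i$ is closed and depends only on the connection over $\tilde\Sigma_i$ \cite[\S9.2]{DK}. Counts include the usual rational multiplicities.

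Call an ideal instanton $([B],y_1,\dots,y_j)\in\overline\M_{k+1}$, with $j\ge1$, {\it critical} if both of the following hold.
\begin{itemize}
\item[(i)] $[B]\in V_i$ whenever $\tilde\Sigma_i$ contains no bubble point.
\item[(ii)] Either $o$ is a bubble point, or $F_B(o)=0$, or $F_B(o)\in\cR$ and $\nabla_vF_B(o)$ is tangent to $\cR$ for some unit $v\in T_oN$.
\end{itemize}

\begin{theorem}\label{global}
Let $N$ be arbitrary. Suppose that $\M_k\cap V_\omega$ is a finite set of points $[B]$ satisfying the hypotheses of Theorem \ref{A}(a), and that the pairs $([B],o)$ are the only critical ideal instantons. Then the set of all ideal instantons has an open neighborhood $\mathcal N$ such that, for all $p\neq q$ near $o$, the set $\mathcal I_{p,q}\cap\mathcal N$ consists of the six points associated with each $[B]$. Its algebraic count is $6D(\omega)$.
\end{theorem}

\pf Suppose that $[A_l]\in\mathcal I_{p_l,q_l}$ converges to an ideal instanton with background $B$, while $p_l\neq q_l$ tend to $o$. The limit satisfies (i). If $o$ is not a bubble point, convergence is smooth near $o$, so $F_B(o)$ is reducible. If it has rank one, trivialize by parallel transport along the geodesic from $p_l$ to $q_l$. A subsequence of the difference quotients of $F_{A_l}$ converges to some $\nabla_vF_B(o)$, and this is tangent to $\cR$ since both end values lie in $\cR$. So the limit is critical.

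Choose disjoint open neighborhoods $\W_B$ as in Theorem \ref{A}(a). By the above and Uhlenbeck compactness, $\mathcal I_{p,q}\cap\mathcal N\subset\bigcup\W_B$ for some $\mathcal N$ and all $p\neq q$ near $o$. Now apply Theorem \ref{A}(a) to each $\W_B\cap\mathcal N$. \qed

To show that these hypotheses are generic we extend the Freed--Uhlenbeck argument \cite{FU} to jets of the curvature. A transversality statement of this kind for $\nu_p$ was conjectured in \cite[\S4]{S1}.

\begin{lemma}\label{jets}
Let $N$ be simply connected, $B$ an irreducible $g$-ASD connection, and $v\in T_oN$ a unit vector. The linearization of
\[
(g,B)\mapsto\big(F_B^+,\ F_B^-(o),\ \nabla_vF_B^-(o)\big)
\]
is surjective, even if $g$ is varied only away from $o$.
\end{lemma}

\pf In Sobolev spaces of high order the image is closed, of finite codimension. Let $(\Psi,\ell_0,\ell_1)$ annihilate it. Here $\Psi$ is a distributional self-dual form with values in ${\rm ad}\,P$, and $\ell_0,\ell_1\in(\Lambda^2_-\otimes{\rm ad}\,P)_o$.

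Away from $o$, varying $B$ gives $d_B^*\Psi=0$, and varying $g$ shows that $\Psi$ and $F_B$ have orthogonal images in ${\rm ad}\,P$. If $\Psi\not\equiv0$ there, then by unique continuation both are nonzero on some open set, and one of them has rank one on a smaller open set. A covariantly closed self-dual or anti-self-dual form of rank one makes $B$ locally reducible, and an irreducible ASD connection on a simply connected manifold is nowhere locally reducible \cite[\S4.3]{DK}. So $\Psi$ is supported at $o$.

Thus $\Psi$ is a combination of derivatives of the delta function, described by a polynomial in a covector $\zeta$. Varying $B$ shows that $d_B^*\Psi$ has order at most two, with second-order part $\pm\zeta(v)\iota_\zeta\ell_1$. For $\zeta\ne0$, contraction $\iota_\zeta$ is injective on $\Lambda^2_+$. Hence $\Psi$ has order at most one, and its first-order part satisfies
\[
\iota_\zeta\big(\Psi_1(\zeta)\pm\zeta(v)\ell_1\big)=0 .
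\]
It follows that $\Psi_1$ vanishes where $\zeta(v)=0$, so $\Psi_1=\zeta(v)\Psi'$ with $\Psi'$ constant. Then $\iota_\zeta(\Psi'\pm\ell_1)=0$ for all $\zeta$. As $\Psi'$ and $\ell_1$ have opposite duality, both vanish. The next order gives $\iota_\zeta(\Psi_0\pm\ell_0)=0$, so $\Psi_0=\ell_0=0$ too. \qed

\noindent{\bf Proof of Theorem \ref{A}(b)}: For a generic metric every non-flat ASD connection is irreducible and regular \cite[\S4.3]{DK}. By Lemma \ref{jets} and the Sard--Smale theorem we may assume three more things in each moduli space. Repeated singular values at $o$ occur in positive codimension. The condition $F_B(o)=0$ has codimension nine. The last condition in (ii) has codimension eight in the pairs $([B],v)$, and so lowers the dimension by five. Choose the $V_i$ and their intersections transverse to all these loci. For $SU(2)$, choose the representatives of surfaces to miss the trivial connection \cite[\S9.2]{DK}. Then $\M_k\cap V_\omega$ is finite, and its points satisfy the hypotheses of part (a).

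Consider a critical ideal instanton with $j$ bubbles. Its background is not flat. Indeed, there are no flat connections if $w_2\neq0$, and for $SU(2)$ the $k+1$ bubbles meet at most $2k+2$ of the surface neighborhoods. So the background lies in a manifold of dimension $n+8-8j$. If $o$ is not a bubble point, (i) has codimension at least $n-4j$, and (i) and (ii) leave dimension at most $3-4j<0$. If $o$ is a bubble point, (i) has codimension at least $n-4(j-1)$, which leaves dimension at most $4-4j$. Then $j=1$ and $[B]\in\M_k\cap V_\omega$. So Theorem \ref{global} applies, and we take $\mathcal K=\overline\M_{k+1}\setminus\mathcal N$.

Finally, for $p\neq q$ near $o$, no ideal instanton satisfies all those conditions $V_i,\nu_p,\nu_q$ that are located away from its bubbles. Otherwise, as $p,q\to o$, such instantons would accumulate at a critical one, $([B],o)$. They would then have one bubble, and their backgrounds would lie in $\nu_p$ or $\nu_q$, contradicting $\sigma_2(F_B(o))>0$. So a small perturbation of $\nu_p$ and $\nu_q$ to general position creates no intersections near the boundary. The total intersection number is therefore $16D({\rm pt}^2\omega)$, and $\mathcal K$ contributes $16D({\rm pt}^2\omega)-6D(\omega)$. \qed

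\section{Differential Forms near the Boundary}

On tangent vectors in Coulomb gauge, the $L^2$ connection on the universal bundle has curvature $\F(\alpha,\alpha')=-2G_A\{\alpha,\alpha'\}$ \cite[\S5.2]{DK}. As in \cite[\S5]{GS},
\[
\mu_d(p)=\frac1{8\pi^2}\tr(\F\wedge\F)\big|_p .
\]
We pull these forms back to parameter space.

Changing $e_y$ or the chosen point of $P_k$ only multiplies $a$ on the left and right by unit quaternions depending on $y$. So the local families with $\tau=0$ and $\la<\la_0$ fit together into a bundle over $N$. This is $Z_{\la_0}$. By compactness our estimates are uniform on it.

\begin{prop}\label{local}
For $|v|,|v'|\le1$ we have $\F(\alpha_v,\alpha_{v'})=\chi\F^0(v,v')+O(w^{-1-\delta})$.
\end{prop}

\pf On the support of $\chi$ the metric is Euclidean up to $O(w^2)$, and $A-I_a=O(1)$ by Proposition \ref{glue}(a). So (\ref{bianchi}) and (M2) give
\[
d_A^*d_A(\chi\F^0(v,v'))=-2\chi^2\{\alpha_v^0,\alpha_{v'}^0\}+O(w^{-3}).
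\]
By Proposition \ref{glue}(c) and (M2),
\[
\{\alpha_v,\alpha_{v'}\}-\chi^2\{\alpha_v^0,\alpha_{v'}^0\}=O(\la w^{-4-\delta})+O(w^{-2-2\delta})=O(w^{-3-\delta}).
\]
Now apply Proposition \ref{glue}(b) with $s=1+\delta$. \qed

Let $\mu^0$ be the Chern form of $\mathbb I$. For $\bar p\in\HH$, let $\mu^0(\bar p)$ be its pullback under $(a,b)\mapsto(a,\bar p-b)$. By (M2),
\begin{equation}\label{mu0}
|\mu^0|\lesssim w^{-4},\qquad|\partial_x\mu^0|\lesssim w^{-5}.
\end{equation}
We write $\dim Z_{\la_0}=4h$. For now $h=2$, but we keep the letter for use in \S6.

\begin{prop}\label{compare}
Let $p_1,\dots,p_h\in N$ be distinct, and let $\bar p_i\in\HH\cong T_{p_1}N$ be shortest preimages under $\exp_{p_1}$. Then the integrals below converge absolutely and, uniformly in the points,
\[
\left|\int_{Z_{\la_0}}\bigwedge_i\mu_d(p_i)-\int_{\{\la<\la_0\}\times\HH}\bigwedge_i\mu^0(\bar p_i)\right|\lesssim\la_0^{1-\delta}.
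\]
\end{prop}

\pf Put $w_i=w(p_i)$ and $\epsilon=\max w_i$. Call a top-degree form {\it negligible} if it is bounded by a uniform multiple of $\epsilon^{1-\delta}\prod w_i^{-4}$. This function is at most $\sum w_i^{1-4h-\delta}$, whose integral over $y$ is $\lesssim\la^{5-4h-\delta}$. The radial volume element of $\cO$ is $\la^{4h-5}d\la$. So negligible forms have $L^1$ norm $\lesssim\la_0^{1-\delta}$. The same is true in flat space, with Euclidean distances.

By Proposition \ref{local} and (\ref{mu0}), each integrand is $\lesssim\prod w_i^{-4}$, which is integrable for distinct points. Each is negligible where $\epsilon$ exceeds a small fixed constant. In the remaining region, $y$ and all the $p_i$ are close to $p_1$. Identify $y$ with its normal coordinate $b$ about $p_1$, and take $e_y$ radially parallel. The curved and flat $w_i$ are comparable, and
\[
|x_y(p_i)-(\bar p_i-b)|\lesssim\epsilon w_i,\qquad|e_y-1|\lesssim\epsilon .
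\]
Proposition \ref{local} and (\ref{mu0}) now give
\[
|\mu_d(p_i)-\mu^0(\bar p_i)|\lesssim w_i^{-3-\delta}+\epsilon w_i^{-4}\lesssim\epsilon^{1-\delta}w_i^{-4}.
\]
So the difference of the integrands is negligible. \qed

\noindent{\bf Proof of Theorem \ref{B}}: The form $\mu^0(\bar p)\wedge\mu^0(\bar q)$ is the pullback of $\varpi(z)\wedge\varpi(z')$ under
\[
z=a^{-1}(\bar p-b),\qquad z'=a^{-1}(\bar q-b).
\]
Since $z-z'=a^{-1}(\bar p-\bar q)$, this is a diffeomorphism from $\HH^*\times\HH$ onto the complement of the diagonal. It preserves orientation, because quaternionic inversion and multiplication do. It takes $\{\la<\la_0\}$ to $\{|z-z'|>\dist(p,q)/\la_0\}$. Dividing by $a\mapsto-a$, we find that the flat integral is $\frac12\Phi(\dist(p,q)/\la_0)$. This proves (\ref{Ba}).

If $p=q$, the flat integrand vanishes identically. The pointwise comparison in Proposition \ref{compare} did not use distinctness, so $\mu_d(p)\wedge\mu_d(p)$ is negligible. \qed

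\noindent{\bf Remark.} The model does not involve $\tau$, and the estimates are uniform in $\tau$ and $\dot\tau$. So the proof applies to any graph $\tau=\tau(a,y)$ of bounded slope. It suffices to have the graph over a neighborhood of $o$, if $p$ and $q$ stay in a smaller one. By (\ref{f}), at each regular transverse point $[B_0]$ of $\M_k\cap V_\omega$, the end of $\M_{k+1}\cap V_\omega$ near $([B_0],o)$ is such a graph. In the limit these ends contribute $\frac12D(\omega)$, which is $1/8$ of the right side of (\ref{st}).

\section{Other Structure Groups}

Let $SU(2)\subset G$ be a highest root subgroup, with Lie algebra $\mathfrak s$ and centralizer $K$. In the definition of $\mu_d$, replace the trace by the invariant form on $\mathfrak g$ that agrees with it on $\mathfrak s$. We use the following standard facts (cf.\ \cite{Wo}). There is a splitting $\mathfrak g=\mathfrak s\oplus\mathfrak k\oplus\mathfrak m$, with $\mathfrak m\cong\HH^{h-2}$ as an $SU(2)$-module. If $\zeta\in\mathfrak s_{\mathbf C}$ is a root vector, then $(\la,m)\mapsto\la^2\Ad_m\zeta$ identifies
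\[
\cO=\RR_+\times G/K
\]
with the punctured affine cone over $X_G$, of complex dimension $2h-2$. We give $\cO$ the complex orientation and a cone metric $d\la^2+\la^2|dm|^2$. Finally, $SU(2)/\pm1$ acts freely on $G/K$ from the right. The quotient is the Wolf space $W$, of dimension $4h-8$.

Put $\theta=m^{-1}dm$ and $f=|z|^2/(1+|z|^2)$. On $G/K\times\HH^*$ define
\[
\mathbb J=\Ad_m\Big((f-1)(d\phi\,\phi^{-1}+\theta_{\mathfrak s})+(f^{1/2}-1)\theta_{\mathfrak m}\Big).
\]
The profile $f^{1/2}$ is that of the classical gauge zero modes \cite{Be}. The local gauge transformation $m\phi$ turns $\mathbb J$ into
\[
\frac{{\rm Im}\big(\bar z(dz+\theta_{\mathfrak s}z)\big)}{1+|z|^2}+\theta_{\mathfrak k}+\frac{\bar z\cdot\theta_{\mathfrak m}}{(1+|z|^2)^{1/2}},
\]
which is smooth at $z=0$. The form $\mathbb J$ is basic for the $SU(2)$ action $u(m,z)=(mu^{-1},uz)$, since the terms $du\,u^{-1}$ cancel in $d\phi\,\phi^{-1}+\theta_{\mathfrak s}$. Let $\mathbb I$ be its pullback to $\cO\times\HH$ under $z=x/\la$. For $G=SU(2)$ this is the model of \S2, with $a=\la m^{-1}$.

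\begin{lemma}
$\mathbb I$ satisfies (M1)--(M3).
\end{lemma}

\pf Use the metric $\hat g=|dm|^2+|dz|^2/(1+|z|^2)$. In it the curvature of $\mathbb J$, and $\mathbb J$ itself for $|z|\ge1$, are bounded with all derivatives by multiples of $(1+|z|^2)^{-1}=\la^2w^{-2}$. A unit vector on $\cO\times\HH$ has $\hat g$-length $\lesssim1/\la$, and a unit vector along $\HH$ has length $1/w$. This gives (M1) and (M2).

For translations, dilations and directions in $\mathfrak s$, (M3) is the $SU(2)$ case. For a direction $\theta_0\in\mathfrak m$ the mixed curvature is conjugate to $-d_J(f^{1/2}\theta_0)$. The form $J$ is divergence-free and has no radial part, and unit imaginary quaternions square to $-1$ on $\mathfrak m$. So for a function $u$ of $t=|z|$,
\[
d_J^*d_J(u\theta_0)=\Big(-u''-\frac3tu'+\frac{3u}{t^2(1+t^2)^2}\Big)\theta_0 .
\]
This vanishes for $u=t(1+t^2)^{-1/2}$. \qed

The proofs of Propositions \ref{glue}(a)--(c), \ref{local} and \ref{compare} use only (M1)--(M3), the anti-self-duality of $I_a$, and $H^0_{B_0}=H^2_{B_0}=0$. They therefore hold for $G$. Changes of frame act by isometries of $\cO$, so $Z_{\la_0}$ is defined as before. It remains to evaluate the flat integral.

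\begin{lemma}\label{degree}
For distinct $\bar p_1,\dots,\bar p_h\in\HH$,
\[
\int_{\cO\times\HH}\mu^0(\bar p_1)\wedge\dots\wedge\mu^0(\bar p_h)=4^{1-h}\deg X_G .
\]
\end{lemma}

\pf If $h=2$, then $X_G$ is a conic and the integral is $1/2$ by \S5. Let $h\ge3$. Put $T_j=(G/K\times\HH^j)/SU(2)$, an orbifold bundle over $W$ with fiber $\HH^j/\pm1$. The Chern form $\varpi$ of $\mathbb J$ descends to $T_1$. It has integral $1$ over $\HH$, and $|\varpi|_{\hat g}\lesssim(1+|z|)^{-4}$.

Put $z_i=(\bar p_i-b)/\la$. The map $(\la,m,b)\mapsto[m,z_1,z_2]$ is, on each fiber over $W$, the map used in the proof of Theorem \ref{B}. So it identifies $\cO\times\HH$ with $\{z_1\ne z_2\}\subset T_2$, preserving the fiber orientations. Moreover
\[
z_i=z_1+(z_2-z_1)(\bar p_2-\bar p_1)^{-1}(\bar p_i-\bar p_1)
\]
defines fiberwise linear maps $L_i:T_2\to T_1$, any two of which are independent. Our integral is $\int_{T_2}\bigwedge L_i^*\varpi$.

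Integrating $\varpi$ radially from infinity and cutting off, we can write $\varpi=\varpi_c+d\sigma$. Here $\varpi_c$ is a compactly supported Thom form, and $|\sigma|_{\hat g}\lesssim(1+|z|)^{-4}$. Replace the factors $\varpi$ by $\varpi_c$ one at a time. To justify this, rescale the shell $R\le|(z_1,z_2)|\le2R$ to unit size. At each point all but at most one of the $|z_i|$ are comparable to $R$. The corresponding factors are $\lesssim R^{-4}$, and the remaining factor is $\lesssim R^4$. So all the integrands, and all the boundary terms in Stokes' theorem, are $\lesssim R^{8-4h}$. The integrals converge absolutely and the boundary terms tend to zero.

Now $L_1^*\varpi_c\wedge L_2^*\varpi_c$ is a Thom form with integral $1/2$ over $\HH^2/\pm1$. Each other factor is cohomologous to the rational Euler class $e$ of $T_1$. The integral is therefore $\frac12\int_We^{h-2}$.

Consider $X_G=(G/K)/U(1)\to W$. Its fibers are conics, so half the hyperplane class, which we call $l$, has fiber integral $1$. The circle acts on $\HH=\mathbf C^2$ with weight one, and on $\zeta$ with weight $\pm2$. Hence $e$ pulls back to $l^2$. The orientations are consistent with those above: the fibers of $\cO\to W$ are parametrized by $a\mapsto\bar a\zeta a$, which is holomorphic for left multiplication by $i$ or $-i$. Thus
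\[
\frac12\int_We^{h-2}=\frac12\int_{X_G}l^{2h-3}=4^{1-h}\deg X_G ,
\]
as claimed. \qed

\noindent{\bf Proof of Theorem \ref{C}}: By Proposition \ref{compare} and Lemma \ref{degree}, we need only bound the flat integral over $\la\ge\la_0$. Since $\dim T_1<4h$, we have $\mu^0(\bar p_1)^h=0$. So by (\ref{mu0}) the integrand is $\lesssim Lw_1^{-4h-1}$ in that region, and its integral is $\lesssim L/\la_0$. For $SU(h)$, the variety $X_G$ is a hyperplane section of the Segre variety $\mathbf P^{h-1}\times\mathbf P^{h-1}$, and has degree $\binom{2h-2}{h-1}$. \qed

\section{The Proof of Proposition \ref{glue}}

We estimate the error of the splice, invert the Laplacians uniformly, solve the ASD equation, and then show that the solutions fill out the end.

The curvature of $\mathbb A'$ is
\begin{align*}
F_{\mathbb A'}={}&\beta F_{\mathbb B}+\chi F_{\mathbb I}+d\beta\wedge\mathbb B+d\chi\wedge\mathbb I+\beta\chi[\mathbb B\wedge\mathbb I]\\
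&+(\beta^2-\beta)\mathbb B\wedge\mathbb B+(\chi^2-\chi)\mathbb I\wedge\mathbb I .
\end{align*}
In the radial gauges $\mathbb B$ is smooth and independent of $a$, and its component along $N$ vanishes at $y$. So $B_\tau=O_1(w)$ and $\mathbb B(v)=O(1)$ on the support of $\beta$. Also $w$ is comparable to $\la$ where $\beta$ varies, and to $1$ where $\chi$ varies. The metric is Euclidean up to $O_1(w^2)$. Taking components along $N$ and using (M1), we get
\begin{equation}\label{approx}
F_{A'}=\beta F_{B_\tau}+\chi F_{I_a}+O_1(\la^2w^{-2}),\qquad F^+_{A'}=O_1(\la^2w^{-2}).
\end{equation}

Along a path in parameter space with velocity $v$, $|v|\le1$, identify the bundles by $\mathbb A'$-parallel transport and denote $\nabla_v$ by a dot. Then $\dot A'=\iota_vF_{\mathbb A'}$. Since $\partial_vx_y=-e_y^{-1}\dot y+O(w)$, the mixed components give, by (M1) and (M2),
\begin{equation}\label{adot}
\dot A'=\chi\alpha^0_v+O(w^{-1}).
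\end{equation}
In particular $\dot A'=O(\la^{-1}w^{-1})$.

About each $p\in N$ take a ball whose radius is a small fixed multiple of $w(p)$. After rescaling it to unit size, the metric and $A'$ are uniformly bounded in $C^\infty$, provided we use the smooth gauge for the instanton where $r\lesssim\la$. Let $\|u\|_{j,s}$ be the supremum over $p$ of $w(p)^s$ times the $C^{j,1/2}$ norm of $u$ on this ball. Here values are measured with $g$, and derivatives in units of $w(p)$.

\begin{lemma}\label{linear}
Let $0<s<2$. Let $\tilde A$ be either $A'$ or an ASD connection $A'+O(\la^2w^{-1-\delta})$. Let $\Delta$ be $d_{\tilde A}^*d_{\tilde A}$ on $\Omega^0({\rm ad}\,P)$ or $2d^+_{\tilde A}d^*_{\tilde A}$ on $\Omega^2_+({\rm ad}\,P)$. For small $\la$, the operator $\Delta$ is invertible and
\[
\|u\|_{j+2,s}\le C_j\|\Delta u\|_{j,s+2}.
\]
\end{lemma}

\pf Since $\Delta$ is self-adjoint and elliptic, Schauder estimates on the balls reduce the lemma to
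\begin{equation}\label{sup}
\sup w^s|u|\lesssim\sup w^{s+2}|\Delta u| .
\end{equation}
By the Weitzenb\"ock formula, $\Delta-\nabla^*\nabla$ involves only the Riemann tensor and $F^+_{\tilde A}$. By (\ref{approx}) it is bounded by a constant $C_0$. The positive Euclidean Laplacian of $w^{-s}$ is
\[
4sw^{-s-2}-s(s+2)r^2w^{-s-4}\ge s(2-s)w^{-s-2},
\]
and the scalar Laplacian $\Delta_g$ changes this by $O(w^{-s})$. So there is $r_1>0$ such that $(\Delta_g-C_0)w^{-s}\ge\frac12s(2-s)w^{-s-2}$ when $r,\la\le r_1$.

Normalize $\sup w^s|u|=1$, and suppose the supremum is attained where $r<r_1$. There $|u|-w^{-s}$ has a maximum, so Kato's inequality gives
\[
\Delta_gw^{-s}\le\Delta_g|u|\le|\Delta u|+C_0w^{-s},
\]
and (\ref{sup}) follows. So if (\ref{sup}) fails along a sequence with $\la\to0$, the maxima eventually lie in $r\ge r_1$. Pass to a subsequence along which $(\tau,y)$ converges. Away from $y$, the connections converge to $B_\tau$, and the sections subconverge to a nonzero solution of $\Delta_{B_\tau}u=0$ with $|u|\le r^{-s}$. Cutting off a test section at radius $t$ produces an error $\lesssim t^{2-s}$, so the equation holds weakly across $y$. This contradicts $H^0_{B_\tau}=H^2_{B_\tau}=0$. \qed

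\noindent{\bf Proof of (a) and (b)}: Following Taubes, put $\xi=2d_{A'}^*u$ with $u$ self-dual. The ASD equation becomes
\begin{equation}\label{asd}
\Delta u+(\xi\wedge\xi)^+=-F_{A'}^+ .
\end{equation}
By (\ref{approx}), $\|F_{A'}^+\|_{j,\delta+2}\lesssim\la^2$. Since $w\ge\la$,
\[
\|d^*_{A'}u\wedge d^*_{A'}u'\|_{j,\delta+2}\lesssim\la^{-\delta}\|u\|_{j+1,\delta}\|u'\|_{j+1,\delta}.
\]
As $\la^{2-\delta}\to0$, Lemma \ref{linear} and the contraction principle give a solution with $\|u\|_{2,\delta}\lesssim\la^2$. It is unique in a ball whose radius is a small multiple of $\la^\delta$. So for small $\la$ it depends neither on $\delta$ nor on the frames, and by the implicit function theorem it is smooth in the parameters. Induction on $j$ gives $u=O(\la^2w^{-\delta})$.

Now differentiate. By (\ref{adot}), $\dot\xi=2d^*_{A'}\dot u+O(\la w^{-1-\delta})$. Hence (\ref{asd}) and (\ref{approx}) give
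\[
\Delta\dot u+2[\xi\wedge d_{A'}^*\dot u]^+=O(\la w^{-2-\delta}).
\]
The second term has $\|\cdot\|_{j,\delta+2}$ norm $\lesssim\la^{2-\delta}\|\dot u\|_{j+1,\delta}$. We absorb it for $j=0$ and induct, obtaining $\dot u=O(\la w^{-\delta})$. Thus $\xi=O_1(\la^2w^{-1-\delta})$, and (a) follows from $F_A=F_{A'}+d_{A'}\xi+\xi\wedge\xi$. Part (b) is Lemma \ref{linear} with $\tilde A=A$. \qed

\noindent{\bf Proof of (c)}: By (a) and (\ref{adot}), $\dot A=\chi\alpha_v^0+O(w^{-1})$. On the support of $\chi$ we have $A-I_a=O(1)$, so (M2) and (M3) give $d_A^*\dot A=O(w^{-2})$. By (b),
\begin{equation}\label{gauge}
\gamma:=G_Ad_A^*\dot A=O(w^{-\delta}).
\end{equation}
Then $\alpha_v=\dot A-d_A\gamma$ has the stated form. \qed

\noindent{\bf Proof of (d)}: Continuity of $\Gamma$ at $a=0$ follows from (a). We show next that $\Gamma$ is an immersion for small $\la$. If not, there are unit vectors $v$ with $\alpha_v=0$ along a sequence with $\la\to0$. The formula $\alpha^0_v=\iota_XF_{I_a}$ gives
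\[
\la^{-2}|(\dot a,\dot y)|\lesssim\sup_{r\le\la}|\alpha_v^0|,
\]
and the right side is $\lesssim\la^{-1-\delta}$ by (c). So $|\dot\tau|\to1$. By (\ref{gauge}) we may pass to a limit in $\dot A=d_A\gamma$ away from the center. This gives $\partial_{\dot\tau}B_\tau=d_{B_\tau}\gamma_\infty$ with $|\gamma_\infty|\lesssim r^{-\delta}$. The equation holds weakly across the center, so $\gamma_\infty$ is smooth. That is impossible, since $\tau$ is a chart. By (b) and a dimension count, $\Gamma$ is a local diffeomorphism where $a\ne0$.

For bijectivity we use the known topology of the end (\cite{D1}, \cite[\S\S7.2, 8.2]{DK}). If $[B_0]$ is regular, a neighborhood of $([B_0],o)$ in $\overline\M_{k+1}$ is homeomorphic to the product of $\RR^{n+4}$ and the open cone on $SO(3)$, with $\M_k\times N$ corresponding to the vertex. So there are arbitrarily small open neighborhoods $\W$ for which $\W^*=\W\cap\M_{k+1}$ is connected, with fundamental group $\mathbf Z_2$.

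Restrict $\Gamma$ to a small compact product $\D_1$ of balls in $\tau$, $\pm a$ and $y$. The only preimage of $([B_0],o)$ is $(0,0,o)$. So for small $\W$ the set $\Gamma^{-1}(\W)$ lies in the interior of $\D_1$. Then $\Gamma:\Gamma^{-1}(\W^*)\to\W^*$ is a proper local diffeomorphism, hence a finite covering.

Choose a smaller product $\D_2\subset\Gamma^{-1}(\W)$, and let $\D_i^*$ be the part of $\D_i$ where $a\ne0$. Over points close to $([B_0],o)$ the whole fiber lies in the connected set $\D_2^*$, so the covering space is connected. The isomorphism $\pi_1(\D_2^*)\to\pi_1(\D_1^*)=\mathbf Z_2$ factors through its fundamental group, which is therefore nontrivial. That group injects into $\pi_1(\W^*)=\mathbf Z_2$, so the covering has one sheet. Since $\Gamma$ is also bijective along $a=0$, and proper over $\W$, it is a homeomorphism there. \qed

\end{document}
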